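\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Heisenberg representations, Hadamard phases and nondegeneracy for locally compact groups}
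\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a second countable locally compact group $G$ be the product of two closed subgroups with trivial intersection, on which a given $2$-cocycle is trivialized. We prove that the two induced projective representations are irreducible and equivalent if and only if the associated phase kernel is nonsingular, if and only if it is a multiple of a unitary. This extends a theorem of Bieliavsky, Gayral, Neshveyev and Tuset on finite groups. We also determine when the kernel gives a unitary dual $2$-cocycle. For unimodular groups this happens exactly when the cocycle is nondegenerate, and for two abelian subgroups exactly when the kernel is a multiple of a unitary. In contrast with the finite case, a unitary kernel can come from a degenerate cocycle, even on a unimodular metabelian group.
\end{abstract}

\maketitle

\section*{Introduction}

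Suppose a projective representation of a finite group $G$ has dimension $|G|^{1/2}$ and restricts to genuine representations of two complementary subgroups. Bieliavsky, Gayral, Neshveyev and Tuset~\cite{BGNT} proved that it is irreducible exactly when the matrix of phases in the commutation relation between the subgroups is invertible, and that this matrix is then Hadamard. The same condition characterizes nondegeneracy of the $2$-cocycle and unitarity of an explicit dual $2$-cocycle. Their motivation was to find a unitarity criterion for dual cocycles on infinite groups, a problem that they left for later work. In this paper we study what becomes of these equivalences for locally compact groups.

Let $G$ be a second countable locally compact group with closed subgroups $P$ and $N$ such that $P\cap N=\{e\}$ and $PN=G$. We write $G=P\bowtie N$, and define $p\rhd n\in N$ and $p\lhd n\in P$ by $pn=(p\rhd n)(p\lhd n)$. Fix a central extension $1\to\T\to E\to G\to1$ with class $\sigma$, together with continuous splittings over $P$ and $N$. These make $P$ and $N$ subgroups of $E$, where they satisfy
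$$
\Phi(p,n)\,pn=(p\rhd n)(p\lhd n)
$$
for a continuous function $\Phi\colon P\times N\to\T$, the \emph{phase}. A \emph{$\sigma$-representation} is a unitary representation of $E$ in which each $z\in\T$ acts as the scalar $z$. By inducing from $\T N$ and from $\T P$ we get $\sigma$-representations $\pi^P$ on $L^2(P)$ and $\pi^N$ on $L^2(N)$.

Let $\Delta=\Delta_G$, $\Delta_P$ and $\Delta_N$ be the modular functions, and put $\delta_P:=\Delta_P/\Delta$ on $P$ and $\delta_N:=\Delta_N/\Delta$ on $N$. The role of the phase matrix is played by the transform $\F\colon C_c(N)\to C(P)$,
$$
(\F\eta)(p):=\int_Nk(p,n)\eta(n)\,dn,\qquad
k(p,n):=\overline{\Phi(p^{-1},n)}\,\Big(\frac{\delta_P(p^{-1}\lhd n)}{\delta_N(p^{-1}\rhd n)}\Big)^{1/2}.
$$
We call such a transform \emph{nonsingular} if it takes values in $L^2$, is closable, and its closure is injective with dense range. Neither the transform nor its inverse is assumed to be bounded. We call $\Phi$ \emph{Hadamard} if $\F$ extends to a nonzero multiple of a unitary operator $L^2(N)\to L^2(P)$.

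\begin{mainthm}\label{thm:A}
For any second countable locally compact group $G=P\bowtie N$ and any phase $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\pi^P$ and $\pi^N$ are irreducible and unitarily equivalent;
\item $\F$ is nonsingular;
\item $\Phi$ is Hadamard.
\end{enumerate}
\end{mainthm}

More is true: square-integrability of the transforms of just two test functions forces $\F$ to be a multiple of a partial isometry (Theorem~\ref{thm:partial}). For finite groups with $|P|=|N|$ we also find the best possible rank condition that can replace invertibility (Corollary~\ref{cor:rank}).

We turn to nondegeneracy. Let $\lambda^\sigma$ be the regular $\sigma$-representation and $W^*(G;\sigma)$ the von Neumann algebra it generates. The class $\sigma$ is \emph{nondegenerate} if this algebra is a type I factor. A $\sigma$-representation is \emph{normal} if it is contained in a multiple of $\lambda^\sigma$. A \emph{unitary dual $2$-cocycle} is a unitary $\Omega\in W^*(G)\bar\otimes W^*(G)$ such that
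\begin{equation}\label{eq:cocycle}
(\Omega\otimes1)(\hat\Delta\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\hat\Delta)(\Omega),
\end{equation}
where $\hat\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. By De Commer's theorem~\cite{DC}, each such $\Omega$ defines a locally compact quantum group. Our candidate for a multiple of $\Omega^*$ is the convolution operator $\Theta\colon C_c(N\times P)\to C(N\times P)$,
$$
\Theta:=\int_P\int_Nw(p,n)\,\lambda_n\otimes\lambda_p\,dn\,dp,\qquad
w(p,n):=\overline{k(p,n)}\,\Big(\frac{\Delta(p)\,\Delta(p^{-1}\rhd n)}{\Delta_P(p)\,\Delta_N(n)}\Big)^{1/2}.
$$
If it is bounded on $L^2(N\times P)$, we regard it as an element of $W^*(N)\bar\otimes W^*(P)\subset W^*(G)\bar\otimes W^*(G)$.

\begin{mainthm}\label{thm:B}
For any second countable locally compact group $G=P\bowtie N$ and any phase $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\Theta$ is nonsingular;
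\item $\Theta$ is bounded and $\Omega:=\|\Theta\|^{-1}\Theta^*$ is a unitary dual $2$-cocycle;
\item $W^*(G;\sigma)$ is a factor, and $\pi^P$ and $\pi^N$ are normal.
\end{enumerate}
These conditions imply that $\Phi$ is Hadamard and $\sigma$ is nondegenerate. In addition:
\begin{itemize}
\item[(a)] If $G$ is unimodular, they hold if and only if $\sigma$ is nondegenerate.
\item[(b)] If $G$ is amenable, then $\Phi$ is Hadamard if and only if $\Theta$ is a multiple of an isometry, and \textup{(1)--(3)} hold if and only if $\Phi$ is Hadamard and $\sigma$ is nondegenerate.
\item[(c)] If $G$ is amenable and $W^*(P)$ and $W^*(N)$ are finite von Neumann algebras, then \textup{(1)--(3)} hold if and only if $\Phi$ is Hadamard. This applies whenever $P$ and $N$ are abelian.
\end{itemize}
\end{mainthm}

For finite groups, parts (a) and (c) together with Theorem~\ref{thm:A} give back the equivalences of~\cite{BGNT}. The strongest statement one could hope for is that a Hadamard phase always yields a nondegenerate class and a unitary dual cocycle. This is false.

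\begin{mainthm}\label{thm:C}
There is a unimodular metabelian group $G=P\bowtie N$ with a Hadamard phase such that $W^*(G;\sigma)$ is not a factor. For this phase, $\Omega$ is a nonunitary coisometry satisfying~\eqref{eq:cocycle}.
\end{mainthm}

The other natural hope is to require only that $PN$ be open and of full measure, as is common in the theory of quantum groups~\cite{BSV}. Then Theorem~\ref{thm:A} itself fails, already for a four-dimensional Lie group (Example~\ref{ex:open}).

Unitary dual cocycles have been obtained from Fourier-type transforms for several classes of abelian extensions in \cite{BGNT3,GM,BGNT4,BGNT5}. In those papers the transform and the representation are analyzed using the particular structure of the group. The groups in~\cite{BGNT5} have factorizations of full measure only, so our theorems do not subsume the results there. By \cite[Proposition~2.9]{BGNT3}, an irreducible square-integrable projective representation with a unitary quantization map gives a coisometric dual cocycle, and nonunitary examples were known for the connected $ax+b$ group. What is new in Theorem~\ref{thm:B}(b) is that square-integrability is derived rather than assumed. What is new in Theorem~\ref{thm:C} is that unitarity fails for a Hadamard phase.

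The proof of Theorem~\ref{thm:A} rests on uniqueness of the intertwiner between $\pi^N$ and $\pi^P$. For finite groups this approach is pointed out in~\cite{BGNT}, and in general the uniqueness is an instance of Bruhat's method~\cite{Br1,Br2}. The equivalences in Theorem~\ref{thm:B} come from applying Theorem~\ref{thm:A} to $G\times G$. Part~(a) needs a Stone--von Neumann theorem for all unimodular groups with a nondegenerate class, and part (b) needs a trace norm estimate over F{\o}lner sets.

Two questions remain open here. We do not know whether amenability is necessary in Theorem~\ref{thm:B}(b), nor whether an example as in Theorem~\ref{thm:C} can be a Lie group.

\section{Matched pairs and induced representations}

We keep the notation of the introduction. Haar measures are left invariant, with $\int f(gh)\,dg=\Delta(h)^{-1}\int f(g)\,dg$, and $|F|$ is the measure of $F\subset G$. Inner products are linear in the first variable. Functions on $G$ are identified with $\T$-invariant functions on $E$.

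Put $X:=G/N$ and $Y:=G/P$. By the open mapping theorem for transitive actions, the product map $P\times N\to G$ and the equivariant map
\begin{equation}\label{eq:XY}
G\to X\times Y,\qquad g\mapsto(gN,gP),
\end{equation}
are homeomorphisms. The Haar measure of $G$ can be normalized so that
\begin{equation}\label{eq:Haar}
\int_Gf\,dg=\int_P\int_Nf(pn)\,\delta_N(n)^{-1}dn\,dp=\int_N\int_Pf(np)\,\delta_P(p)^{-1}dp\,dn,
\end{equation}
see \cite[Ch.~VII, \S2, no.~9]{Bou}. The second formula follows from the first by inversion. Everything below is symmetric in $P$ and $N$.

\begin{lemma}\label{lem:invariance}
Let $u\in C(G)$ be compactly supported modulo $N$ and satisfy $u(gn)=\delta_N(n)u(g)$. Then $\int_Pu(gp)\,dp$ does not depend on $g$. If $P$ is replaced by another closed subgroup complementary to $N$, this integral changes by a constant factor independent of $u$.
\end{lemma}

\begin{proof}
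Let $b\ge0$ be a continuous function with $\int_Nb(gn)\,dn=1$ for all $g$. For example, take $b(pn)=\phi(n)$ with $\phi\in C_c(N)$ of integral one. By~\eqref{eq:Haar}, $\int_Pu\,dp=\int_Gbu\,dg$. The class of such functions $b$ is stable under left translations and is defined without reference to $P$.
\end{proof}

Let $\CC^P$ be the space of continuous functions $\xi$ on $E$ with compact support over $X$ such that
$$
\xi(zgn)=\bar z\,\delta_N(n)^{1/2}\xi(g)\qquad(z\in\T,\ g\in E,\ n\in N).
$$
Restriction to $P$ identifies $\CC^P$ with $C_c(P)$. By the lemma, left translations are isometric for the norm of $L^2(P)$, and they define $\pi^P$. We define $\CC^N\cong C_c(N)$ and $\pi^N$ by exchanging $P$ and $N$.

For $\xi\in\CC^P$ and $\eta\in\CC^N$, the product $\eta\bar\xi$ is $\T$-invariant, and it has compact support because~\eqref{eq:XY} is a homeomorphism. So for $s\in\R$ we can define
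$$
q_s(\eta,\xi):=\int_G\eta\,\bar\xi\,\Delta^s\,dg.
$$
Clearly,
\begin{equation}\label{eq:semi}
q_s(\pi^N(g)\eta,\pi^P(g)\xi)=\Delta(g)^sq_s(\eta,\xi).
\end{equation}

\begin{lemma}\label{lem:kernel}
We have
$$
q_s(\eta,\xi)=\int_P\int_Nk(p,n)\,\Delta\big(p\,(p^{-1}\rhd n)\big)^s\,\eta(n)\overline{\xi(p)}\,dn\,dp.
$$
The function $\F\eta$ is the restriction to $P$ of $g\mapsto\int_N\eta(gn)\delta_N(n)^{-1/2}dn$.
\end{lemma}

\begin{proof}
Define $\kappa_s$ on $E$ by $\kappa_s(znp):=z\,\Delta(n)^s\delta_N(n)^{-1/2}\delta_P(p)^{1/2}$. By~\eqref{eq:Haar},
$$
q_s(\eta,\xi)=\int_P\overline{\xi(p)}\,\Delta(p)^s\int_N\kappa_s(n)\eta(pn)\,dn\,dp.
$$
Apply Lemma~\ref{lem:invariance}, with $P$ and $N$ exchanged, to the function $g\mapsto\kappa_s(g)\eta(pg)$. It shows that the inner integral equals $\int_N\kappa_s(p^{-1}n)\eta(n)\,dn$. Since $p^{-1}n=\overline{\Phi(p^{-1},n)}(p^{-1}\rhd n)(p^{-1}\lhd n)$, we have $\kappa_s(p^{-1}n)=k(p,n)\Delta(p^{-1}\rhd n)^s$. This gives the first claim, and the case $s=0$ gives the second.
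\end{proof}

Thus $q:=q_0$ is the sesquilinear form of $\F$, and $\F$ commutes with left translations. The transform $\F^\dagger$ attached to the pair $(N,P)$ has form $\bar q$, so it is the formal adjoint of $\F$.

Finally, let $L^2_\sigma(G)$ be the space of functions $f$ on $E$ with $f(zg)=\bar zf(g)$ and $|f|\in L^2(G)$. The representation $\lambda^\sigma$ acts on it by left translations. The continuous compactly supported elements form a $*$-algebra $C_\sigma(G)$ under the convolution $(f*f')(g)=\int_Gf(h)f'(h^{-1}g)\,dh$. Any $\sigma$-representation $\pi$ integrates to it by $\pi(f):=\int_Gf(g)\pi(g)\,dg$. An irreducible $\sigma$-representation is called \emph{square-integrable} if it is contained in $\lambda^\sigma$, or equivalently, if it is normal.

\section{Hadamard phases}

We begin with the uniqueness of intertwiners, which we prove by Bruhat's method.

\begin{lemma}\label{lem:unique}
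If a bounded operator $T\colon L^2(N)\to L^2(P)$ intertwines $\pi^N$ and $\pi^P$, then there is $c\in\C$ such that $\langle T\eta,\xi\rangle=c\,q(\eta,\xi)$ for all $\eta\in\CC^N$ and $\xi\in\CC^P$.
\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem~\cite{MZ}, $E$ has an open subgroup $E_0$ with a decreasing sequence of compact normal subgroups $K_j$ such that $\bigcap_jK_j=\{e\}$ and each $E_0/K_j$ is a Lie group. Let $x_0\in X$ and $y_0\in Y$ be the base points. By~\eqref{eq:XY}, the orbit $O:=E_0(x_0,y_0)$ is open in $X\times Y$. After discarding finitely many $K_j$, we can find $K_1$-invariant open sets $U\ni x_0$ and $U'\ni y_0$ with $U\times U'\subset O$. Since $\C^\times$ has no small subgroups, we may also assume that the characters of $\T N$ and $\T P$ defining $\CC^P$ and $\CC^N$ are trivial on $K_1\cap\T N$ and $K_1\cap\T P$.

The spaces $X_j:=K_j\backslash E_0x_0$ and $Y_j:=K_j\backslash E_0y_0$ are homogeneous manifolds of $E_0/K_j$. The $K_j$-invariant elements of $\CC^P$ supported over $E_0x_0$ are the compactly supported continuous sections of a homogeneous line bundle on $X_j$, and likewise for $\CC^N$. Let $\CC^P_j$ and $\CC^N_j$ consist of the smooth sections supported over $U$ and $U'$, respectively.

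By the Schwartz kernel theorem, the forms $\langle T\cdot,\cdot\rangle$ and $q$ define invariant distributional sections of one homogeneous line bundle on $X_j\times Y_j$. The image of $O$ in $X_j\times Y_j$ is an open orbit. On it an invariant distributional section is smooth, hence determined by its value at one point. Therefore the two forms are linearly dependent on $\CC^N_j\times\CC^P_j$.

These spaces increase with $j$. By convolving with approximate units, we see that every $\eta\in\CC^N$ supported over $U'$ is a uniform limit of elements of $\bigcup_j\CC^N_j$ with supports in a fixed compact set, and similarly for $\xi$. In particular, $q\ne0$ on $\CC^N_j\times\CC^P_j$ for large $j$. Hence there is a single $c$ such that $\langle T\eta,\xi\rangle=c\,q(\eta,\xi)$ whenever $\xi$ and $\eta$ are supported over $U$ and $U'$.

By invariance the same holds over $gU$ and $gU'$ for every $g\in G$. The sets $gU\times gU'$ cover $X\times Y$. So the general case follows by decomposing $\xi$ and $\eta$ with sufficiently fine partitions of unity.
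\end{proof}

\begin{theorem}\label{thm:partial}
The following are equivalent:
\begin{enumerate}
\item $\pi^P$ and $\pi^N$ are not disjoint;
\item there are $\eta_0\in\CC^N$ and $\xi_0\in\CC^P$ with $\F\eta_0\in L^2(P)$, $\F^\dagger\xi_0\in L^2(N)$ and $q(\eta_0,\xi_0)\ne0$;
\item $\F$ extends to a nonzero multiple of a partial isometry.
\end{enumerate}
In this case $\F$ spans the space of intertwiners. Its initial and final spaces carry an irreducible representation $\rho$, which occurs exactly once in each of $\pi^N$ and $\pi^P$.
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{lem:unique}, $\F$ is bounded and spans the space of intertwiners. In particular $\F\F^*\F$ is a multiple of $\F$, which gives (3). If $x$ is an operator on the initial space commuting with $E$, then $\F x\in\C\F$, so $x$ is scalar. Thus $\rho$ is irreducible. A second copy of $\rho$ in $\pi^N$ or $\pi^P$ would give an intertwiner not proportional to $\F$.

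As $q\ne0$, (3) implies (2). Assume (2). Let $\mathcal D\subset\CC^N$ and $\mathcal D'\subset\CC^P$ be the linear spans of the translates of $\eta_0$ and $\xi_0$, and let $H$ and $H'$ be their closures. Then $\F\mathcal D\subset L^2(P)$ and $\F^\dagger\mathcal D'\subset L^2(N)$. Composing $\F|_{\mathcal D}$ with the projection onto $H'$, we get a nonzero densely defined operator from $H$ to $H'$. Its adjoint is defined on $\mathcal D'$, so it is closable. The closure commutes with $E$, and the partial isometry in its polar decomposition is a nonzero intertwiner. This proves (1).
\end{proof}

When $\F$ is bounded, we call $\rho$ the \emph{common constituent}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (3) implies (2). If (2) holds, the closure of $\F$ commutes with $E$, so its polar decomposition gives a unitary equivalence $\pi^N\cong\pi^P$. By Theorem~\ref{thm:partial}, any such equivalence is a multiple of $\F$, and its existence forces both representations to be irreducible. Hence (2) implies (1), and (1) implies (3).
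\end{proof}

For finite groups the invertibility assumption can be weakened as follows.

\begin{corollary}\label{cor:rank}
Assume $|P|=|N|=m<\infty$, and let $r$ be the rank of the matrix $(\Phi(p,n))_{p,n}$. If $r+\sqrt r>m$, then this matrix is Hadamard. The inequality cannot be replaced by $r+\sqrt r\ge m$.
\end{corollary}

\begin{proof}
We have $r=\dim\rho$. By Schur's theorem on degrees of projective representations, $r$ divides $|G|=m^2$, hence it divides $(m-r)^2$. If $r<m$, this gives $r+\sqrt r\le m$. So $r=m$ and Theorem~\ref{thm:A} applies.

For sharpness, let $\ell$ be a prime and $\chi$ a nontrivial character of $\mathbb F_\ell$. The group $G_0=\mathbb F_\ell^\times\ltimes\mathbb F_\ell$ has the phase $\chi((p-1)n)$, of rank $\ell-1$. Factorize $G_0\times G_0$ using $\mathbb F_\ell^\times\times\mathbb F_\ell$ and $\mathbb F_\ell\times\mathbb F_\ell^\times$. The product phase has $m=\ell(\ell-1)$ and $r=(\ell-1)^2$, so $r+\sqrt r=m$.
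\end{proof}

\section{Dual cocycles and nondegeneracy}

The operator $\Theta$ is itself a transform of the kind studied above. To see this, consider the central extension $(E\times E)/\{(z,z):z\in\T\}$ of $G\times G$, with circle $\{(z,1):z\in\T\}$. It splits over $L:=N\times P$ and over the diagonal $D\cong G$. We have $G\times G=L\bowtie D$, and $P\times N$ is complementary to both $L$ and $D$.

The representation induced from $L$ is the outer tensor product $\pi^P\boxtimes\bar\pi^N$. Since $\delta_D=\Delta^{-1}$, the representation induced from $D$ is realized on the functions $(g,h)\mapsto\Delta(h)^{-1/2}f(gh^{-1})$ with $f\in L^2_\sigma(G)$. It is therefore the two-sided regular representation
$$
(\beta(g,h)f)(x)=\Delta(h)^{1/2}f(g^{-1}xh).
$$

We will use two standard facts, both consequences of $L^2_\sigma(G)$ being the standard form of $W^*(G;\sigma)$; see also~\cite{DM}. The commutant of $\beta$ is the center of $W^*(G;\sigma)$. If $\rho$ is irreducible and square-integrable, then the $\rho$-isotypic component of $\lambda^\sigma$ is $\beta$-invariant and carries $\rho\boxtimes\bar\rho$.

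\begin{lemma}\label{lem:double}
Up to a positive scalar and unitary identifications preserving the spaces of test functions, $\Theta$ is the transform from $\pi^P\boxtimes\bar\pi^N$ to $\beta$ attached to $G\times G=L\bowtie D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance}, restriction to $P\times N$ identifies the spaces of both induced representations with $L^2(P\times N)$, up to normalization. By Lemma~\ref{lem:kernel}, applied first to $G\times G$ and then to $G$ with $s=1/2$, the transform sends $\xi\otimes\bar\eta$ to the function
\begin{align*}
(p_0,n_0)&\mapsto\int_G\xi(p_0g)\overline{\eta(n_0g)}\,\Delta(g)^{1/2}dg\\
&=\int_P\int_Nw(p,n)\,\Delta_P(p)^{1/2}\Delta_N(n)^{1/2}\,\xi(p_0p)\overline{\eta(n_0n)}\,dn\,dp.
\end{align*}
By continuity this determines the transform on all of $C_c(P\times N)$: it is the integral of the unitary right regular representation of $P\times N$ against $w$. The flip and the unitary defined by inversion turn it into $\Theta$.
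\end{proof}

\begin{proposition}\label{prop:Theta}
The operator $\Theta$ is bounded if and only if $\F$ is bounded and the common constituent is square-integrable. It is a multiple of an isometry if and only if in addition $\Phi$ is Hadamard. In that case it is a multiple of a unitary if and only if $W^*(G;\sigma)$ is a factor.
\end{proposition}

\begin{proof}
If $\rho$ is a square-integrable common constituent, then $\rho\boxtimes\bar\rho$ is contained in both $\pi^P\boxtimes\bar\pi^N$ and $\beta$. By Lemma~\ref{lem:double} and Theorem~\ref{thm:partial}, $\Theta$ is then a multiple of a partial isometry between the two copies of $\rho\boxtimes\bar\rho$. Its initial space is everything exactly when $\pi^P\cong\rho\cong\pi^N$. Its final space is everything exactly when $\lambda^\sigma$ is a multiple of $\rho$, that is, when $W^*(G;\sigma)$ is a factor.

Conversely, let $\Theta$ be bounded. By Theorem~\ref{thm:partial}, some irreducible $\tau\subset\beta$ occurs exactly once in $\pi^P\boxtimes\bar\pi^N$. The projection onto it is minimal and central in the commutant $\pi^P(E)'\bar\otimes\bar\pi^N(E)'$. It is therefore a tensor product of two projections with the same properties, and $\tau=\rho_1\boxtimes\bar\rho_2$ for some irreducible $\rho_1\subset\pi^P$ and $\rho_2\subset\pi^N$. As $\tau\subset\beta$, the representation $\rho_1$ is square-integrable and $\tau$ lies in its isotypic component $\rho_1\boxtimes\bar\rho_1$. Hence $\rho_2\cong\rho_1$.
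\end{proof}

\begin{lemma}\label{lem:cocycle}
If $\Theta$ is bounded, then $\Theta^*$ satisfies~\eqref{eq:cocycle}.
\end{lemma}

\begin{proof}
For $f_1,f_2\in C_c(G)$ put
$$
(f_1\star f_2)(g):=\int_P\int_Nw(p,n)f_1(gn)f_2(gp)\,dn\,dp.
$$
By~\eqref{eq:XY} this function has compact support, and $\star$ is continuous for uniform convergence with supports in fixed compact sets. If $f_i=\Delta^{1/2}\xi_i\bar\eta_i$ with $\xi_i\in\CC^P$ and $\eta_i\in\CC^N$, then
$$
f_1(gn)f_2(gp)=\Delta(g)\,\xi_1(g)\overline{\eta_2(g)}\;\Delta_N(n)^{1/2}\Delta_P(p)^{1/2}\,\overline{\eta_1(gn)}\xi_2(gp).
$$
So Lemma~\ref{lem:kernel} and~\eqref{eq:semi} give
$$
f_1\star f_2=\overline{q_{1/2}(\eta_1,\xi_2)}\;\Delta^{1/2}\xi_1\bar\eta_2.
$$
This product is visibly associative. By the Stone--Weierstrass theorem on $X\times Y$, such functions span a dense subspace of $C_c(G)$, so $\star$ is associative on $C_c(G)$.

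Identify the Fourier algebra $A(G)$ with the predual of $W^*(G)$. The pairing of $\Theta$ with a compactly supported $u\in A(N\times P)$ is $\iint w(p,n)u(n,p)\,dn\,dp$. Indeed, this holds by definition when $u$ is a convolution of two functions in $C_c(N\times P)$, and the general case follows by convolving $u$ with an approximate unit. Hence, for $f_1,f_2\in A(G)\cap C_c(G)$,
$$
f_1\star f_2=(f_1\otimes f_2)(\hat\Delta(\cdot)\Theta)\in A(G)\cap C_c(G).
$$
Evaluating $(f_1\star f_2)\star f_3=f_1\star(f_2\star f_3)$ at $e$ and using density of $A(G)\cap C_c(G)$ in $A(G)$, we get $(\hat\Delta\otimes\iota)(\Theta)(\Theta\otimes1)=(\iota\otimes\hat\Delta)(\Theta)(1\otimes\Theta)$. Now take adjoints.
\end{proof}

We next give two conditions under which normality is automatic. The first is a Stone--von Neumann theorem that does not involve $P$ and $N$. Its proof compares the growth of the group with the capacity of a spectrum, an idea familiar from the study of Hermitian groups, see~\cite{Pal}.

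\begin{proposition}\label{prop:SvN}
Assume $G$ is unimodular and $\sigma$ is nondegenerate. Then every $\sigma$-representation is a multiple of the irreducible subrepresentation $\rho_0$ of $\lambda^\sigma$.
\end{proposition}

\begin{proof}
As $\lambda^\sigma$ is a multiple of $\rho_0$, the orthogonality relations give $d>0$ such that $\|f\|_2=d^{1/2}\|\rho_0(f)\|_\HS$ for all $f\in C_\sigma(G)$. In particular, the operators $\rho_0(f)$ are compact, so by irreducibility they are dense in the algebra of compact operators. All nondegenerate representations of that algebra are multiples of the identity representation. It therefore suffices to prove that $\|\pi(f)\|\le\|\rho_0(f)\|$ for every $\sigma$-representation $\pi$ and every self-adjoint $f\in C_\sigma(G)$.

Suppose that $\mu$ lies in the spectrum of $\pi(f)$ and $|\mu|>\|\rho_0(f)\|$. Let $C$ be a compact neighbourhood of $e$ in $G$ containing the support of $|f|$. Since finitely many translates of $C$ cover $C^2$, there is $\gamma$ such that $|C^j|\le\gamma^{2j}$ for all $j\ge1$. Choose $0<\varepsilon<|\mu|/\gamma$. Let $R$ be the monic polynomial, of degree $m$ say, whose roots are the eigenvalues of $\rho_0(f)$ of modulus greater than $\varepsilon$. Let $f_j$ be the value of the polynomial $t^jR(t)$ at $f$. Then $f_j$ is supported over $C^{j+m}$ and $\|\rho_0(f_j)\|_\HS\le\varepsilon^{j-1}\|\rho_0(f_1)\|_\HS$. Hence
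$$
|\mu|^j|R(\mu)|\le\|\pi(f_j)\|\le\|f_j\|_1\le\gamma^{j+m}\|f_j\|_2=O((\gamma\varepsilon)^j)\qquad(j\to\infty).
$$
As $R(\mu)\ne0$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:amenable}
If $G$ is amenable and $\F$ is bounded, then the common constituent $\rho$ is square-integrable.
\end{proposition}

\begin{proof}
Put $G_-:=\{g\in G:\Delta(g)\le1\}$. The proof has four steps.

\smallskip
\emph{Step 1. For every compact $C\subset G_-$ there is a compact $F\subset G$ with $|FC|<2|F|$.}

Let $d\nu=\Delta^{-1}dg$ be the right Haar measure. By the Leptin--Emerson--Greenleaf characterization of amenability~\cite{EG}, there is a compact $Z$ with $\nu(ZC)<2\nu(Z)$. For a compact set $B$ put $B_t:=\{g\in B:\Delta(g)\le t\}$, so that $\int_0^\infty|B_t|\,t^{-2}dt=\nu(B)$. Then $|(ZC)_t|<2|Z_t|$ for some $t$. Since $Z_tC\subset(ZC)_t$, we can take $F=Z_t$.

\smallskip
\emph{Step 2. A Hilbert--Schmidt estimate.}

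Let $H\subset L^2(P)$ be the final space of $\F$. Choose $\xi_0\in\CC^P$ and $\eta_0\in\CC^N$ with $q(\eta_0,\xi_0)\ne0$. Let $\xi$ be the projection of $\xi_0$ onto $H$ and put $\eta:=\F\eta_0$. Then $\langle\xi,\eta\rangle\ne0$, and after rescaling we may assume that $\|\xi\|=\|\eta\|=1$.

For $\zeta\in H$ and compact $F\subset G$, define $A^F_\zeta\colon L^2_\sigma(F)\to H$ by $A^F_\zeta\phi:=\rho(\phi)\zeta$. Here $L^2_\sigma(F)$ consists of the elements of $L^2_\sigma(G)$ supported over $F$. We have $\|A^F_\zeta\|_\HS=|F|^{1/2}\|\zeta\|$. The operator
$$
S_F:=A^F_\xi(A^F_\eta)^*=\int_F\langle\,\cdot\,,\rho(g)\eta\rangle\,\rho(g)\xi\,dg
$$
has trace $|F|\langle\xi,\eta\rangle$. As an element of $H\otimes\bar H$, it is the image of $\int_F\pi^P(g)\xi_0\otimes\overline{\pi^N(g)\eta_0}\,dg$ under a fixed bounded map. The squared norm of this integral is $\int_F\int_F\psi(g^{-1}h)\,dg\,dh$, where
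$$
\psi(g):=\langle\pi^P(g)\xi_0,\xi_0\rangle\,\overline{\langle\pi^N(g)\eta_0,\eta_0\rangle}.
$$
By~\eqref{eq:XY}, $G$ acts properly on $X\times Y$, so $\psi\in C_c(G)$. Consequently there is $M$ such that
\begin{equation}\label{eq:SF}
\|S_F\|_\HS\le M|F|^{1/2}\quad\text{for all compact }F\subset G.
\end{equation}

\smallskip
\emph{Step 3. For some $\zeta\ne0$, the function $c(g):=\langle\zeta,\rho(g)\zeta\rangle$ is square-integrable over $G_-$.}

Let $\mathcal B$ be the set of finite sums $\sum_i\rho(f_i)\zeta_i$, where $\zeta_i\in H$, each $f_i\in L^2_\sigma(G)$ is supported over a compact subset of $G_-$, and $\sum_i\|f_i\|_2\|\zeta_i\|\le1$. This set is convex and balanced. Fix $\varepsilon>0$ with $(2M+3)\varepsilon<|\langle\xi,\eta\rangle|$. We claim that $\xi$ is not in the closure of $\varepsilon^2\mathcal B$.

Otherwise $\|\xi-\xi'\|<\varepsilon$ for some $\xi'=\sum_i\rho(f_i)\zeta_i\in\varepsilon^2\mathcal B$. After rescaling each term, we have $\sum_i\|f_i\|_2^2\le\varepsilon^2$ and $\sum_i\|\zeta_i\|^2\le\varepsilon^2$. Let $C\subset G_-$ be a compact set over which all $f_i$ are supported, and take $F$ as in Step~1. Then $A^F_{\xi'}$ is the composition of the operators
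$$
L^2_\sigma(F)\ni\phi\mapsto(\phi*f_i)_i\in\bigoplus_iL^2_\sigma(FC)\qquad\text{and}\qquad(\phi_i)_i\mapsto\sum_iA^{FC}_{\zeta_i}\phi_i.
$$
Their Hilbert--Schmidt norms are at most $\varepsilon|F|^{1/2}$ and $\varepsilon|FC|^{1/2}$. So the trace norm of $A^F_{\xi'}$ is at most $2\varepsilon^2|F|$.

Let $\Pi$ be the spectral projection of $A^F_{\xi'}(A^F_{\xi'})^*$ for the interval $(1,\infty)$. Both the rank of $\Pi$ and $\|(1-\Pi)A^F_{\xi'}\|^2_\HS$ are bounded by the trace norm of $A^F_{\xi'}$. Hence
$$
\|\Pi\|_\HS\le2\varepsilon|F|^{1/2},\qquad\|(1-\Pi)A^F_\xi\|_\HS\le3\varepsilon|F|^{1/2}.
$$
Together with~\eqref{eq:SF} this gives
$$
|F|\,|\langle\xi,\eta\rangle|=|\Tr S_F|\le\|\Pi\|_\HS\|S_F\|_\HS+\|(1-\Pi)A^F_\xi\|_\HS\|A^F_\eta\|_\HS\le(2M+3)\varepsilon|F|,
$$
contrary to the choice of $\varepsilon$. The claim is proved.

By the Hahn--Banach theorem there is $\zeta\ne0$ such that $|\langle b,\zeta\rangle|\le1$ for all $b\in\mathcal B$. In particular, $|\langle\rho(f)\zeta,\zeta\rangle|\le\|f\|_2\|\zeta\|$ for every $f$ supported over a compact subset of $G_-$. This completes Step~3.

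\smallskip
\emph{Step 4. Conclusion.}

Write $\tilde f(g):=\overline{f(g^{-1})}$. Since $\tilde c=c$, we have $c=c_1+\tilde c_2$, where $c_1$ and $c_2$ are the restrictions of $c$ to $\{\Delta\le1\}$ and $\{\Delta<1\}$. Both belong to $L^2_\sigma(G)$. Choose $a\in C_\sigma(G)$ with $\rho(a)\zeta\ne0$. Then
$$
\langle\rho(a)\zeta,\rho(g)\rho(a)\zeta\rangle=(a*c*\tilde a)(g)=\langle a*c_1,\lambda^\sigma(g)a\rangle+\langle a,\lambda^\sigma(g)(a*c_2)\rangle.
$$
Thus $\rho$ and $\lambda^\sigma\oplus\lambda^\sigma$ share a nonzero matrix coefficient, so they are not disjoint. As $\rho$ is irreducible, it is contained in $\lambda^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:double} and Theorem~\ref{thm:A} for $G\times G$, the operator $\Theta$ is nonsingular if and only if it is a nonzero multiple of a unitary. In view of Lemma~\ref{lem:cocycle}, (1) and (2) are equivalent.

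If they hold, then by Proposition~\ref{prop:Theta} the phase is Hadamard, $\pi^P\cong\pi^N$ is irreducible and normal, and $W^*(G;\sigma)$ is a factor. A factor with an irreducible normal representation has type I. This gives (3) and nondegeneracy.

Assume (3). Two nonzero normal representations of a factor are never disjoint. So by Theorem~\ref{thm:partial} there is a common constituent $\rho$, and it is normal. Then $\pi^P$ and $\pi^N$ are multiples of $\rho$, and both multiplicities equal one. Hence $\Phi$ is Hadamard, and Proposition~\ref{prop:Theta} gives (1).

For (a), if $\sigma$ is nondegenerate, then Proposition~\ref{prop:SvN} shows that (3) holds. Part (b) follows from Propositions~\ref{prop:Theta} and~\ref{prop:amenable}. For (c), if $\Phi$ is Hadamard, then by (b) the operator $\Theta$ is a multiple of an isometry in the finite von Neumann algebra $W^*(N)\bar\otimes W^*(P)$, hence a multiple of a unitary. Finally, a product of two abelian subgroups is metabelian by It\^o's theorem~\cite{Ito}, and so it is amenable.
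\end{proof}

\begin{remark}
Unimodularity cannot be dropped in (a). For $G=\R^\times\ltimes\R$ and $\Phi=1$, the algebra $W^*(G)$ is a type I factor, while $(\F\eta)(p)=|p|^{-1/2}\int_\R\eta$ is not square-integrable unless it is zero.\ee
\end{remark}

\section{Hadamard phases of degenerate cocycles}

The adjoint group of a radical ring acts simply transitively on the ring by affine maps. This is a standard source of bijective $1$-cocycles~\cite{Rump}, and through them of nondegenerate classes, see~\cite{BGNT4}. We use instead a ring that is a sum of two radical subrings, but whose elements need not factor accordingly. That sums of radical rings can behave badly is well known, see for instance~\cite{Kel}. The commutative example below exploits the failure of Hensel's lemma in a ring that is not complete.

Let $\OO$ be the ring of rational numbers with odd denominators. In the field $\Q(t)$ consider the multiplicative sets
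$$
S_1:=1+2\OO[t],\qquad S_2:=1+2t^{-1}\OO[t^{-1}],
$$
and the nonunital rings
$$
A_1:=2S_1^{-1}\OO[t],\qquad A_2:=2S_2^{-1}t^{-1}\OO[t^{-1}],\qquad A:=2(S_1S_2)^{-1}\OO[t,t^{-1}].
$$
The sets $Q_i:=1+A_i=S_i^{-1}S_i$ are multiplicative groups. The group $Q:=Q_1Q_2$ is contained in $1+A$, and we have $Q_iA_i=A_i$ and $QA=A$. Reduction modulo $2$ shows that $0\notin1+A$.

\begin{lemma}\label{lem:ring}
We have $A=A_1\oplus A_2$ as additive groups, and $Q\ne1+A$.
\end{lemma}

\begin{proof}
Take $a\in\OO[t,t^{-1}]$, $u\in S_1$ and $v\in S_2$. For large $m$, both $t^ma$ and $t^mv$ lie in $\OO[t]$, and $t^mv$ is monic of degree $m$. Multiplication by $u$ on the free $\OO$-module $\OO[t]/(t^mv)$ is the identity modulo $2$, so it is invertible. Therefore $t^ma=ur+t^mvb$ for some $r,b\in\OO[t]$ with $\deg r<m$, and
$$
\frac{2a}{uv}=\frac{2b}u+\frac{2t^{-m}r}v\in A_1+A_2.
$$
If $b/u=t^{-m}r/v$ with $\deg r<m$, then $t^mv$ divides $ur$, and the same invertibility gives $r=0$. Hence $A_1\cap A_2=0$.

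Suppose that $1+2t+2t^{-1}\in1+A$ belongs to $Q$, so that it equals $u'v'/(uv)$ with $u,u'\in S_1$ and $v,v'\in S_2$. The polynomial $2t^2+t+2$ is primitive and irreducible over $\Q$, hence prime in $\OO[t]$. It must then divide either $u'$ or the monic polynomial $t^mv'$ for some large $m$. The first is impossible modulo $2$, and the second is impossible because its leading coefficient is not a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Give the countable groups $A$ and $Q$ the discrete topology, and let $V$ be the compact group dual to $A$. The group $Q$ acts on $A$ by the affine maps
$$
x\cdot a:=x(1+a)-1=xa+(x-1)\qquad(x\in Q,\ a\in A).
$$
This action is free, since $1+a\ne0$. By Lemma~\ref{lem:ring} it is not transitive.

Let $\tilde V\cong\T\times V$ be the group of functions $a\mapsto zv(a)$ on $A$, with $z\in\T$ and $v\in V$. It is stable under the affine action, and we put
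$$
E:=\tilde V\rtimes Q,\qquad G:=E/\T=V\rtimes Q.
$$
The group $G$ is second countable and metabelian. It is unimodular, because it has a compact open normal subgroup.

Let $V_i\subset V$ be the annihilator of $A_i$. For $x\in Q_i$ we have $x-1\in A_i$ and $xA_i=A_i$, so $Q_i$ normalizes $V_i$ inside $E$. Thus
$$
P:=V_1\rtimes Q_1,\qquad N:=V_2\rtimes Q_2
$$
are closed subgroups of $E$ that meet $\T$ trivially. By Lemma~\ref{lem:ring}, $V=V_1\times V_2$ and $Q=Q_1\times Q_2$. Hence $P\cap N=\{e\}$ in $G$, and $G=Q_1V_1V_2Q_2=PN$.

The characters of $\tilde V$ that restrict to the identity on $\T$ are the evaluations $\ev_a$, $a\in A$, and $Q$ permutes them freely. It follows that the representations $\rho_a:=\Ind_{\tilde V}^E\ev_a$ are irreducible, that $\rho_a\cong\rho_{a'}$ exactly when $a$ and $a'$ lie in one orbit, and that every $\sigma$-representation is determined by its restriction to $\tilde V$. Since $\lambda^\sigma=\bigoplus_{a\in A}\rho_a$ and there is more than one orbit, $W^*(G;\sigma)$ is not a factor.

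On the other hand, compute $\pi^N=\Ind_{\T P}^E$ by inducing in stages through $\tilde V\rtimes Q_1$. The first stage restricts to $\tilde V$ as $\bigoplus_{a\in A_1}\ev_a$. Hence
$$
\pi^N|_{\tilde V}\cong\bigoplus_{x\in Q_2}\bigoplus_{a\in A_1}\ev_{x\cdot a}=\bigoplus_{x\in Q}\ev_{x\cdot0},
$$
and so $\pi^N\cong\rho_0$. By symmetry $\pi^P\cong\rho_0$, and the phase is Hadamard by Theorem~\ref{thm:A}. By Proposition~\ref{prop:Theta} and Lemma~\ref{lem:cocycle}, $\Omega$ is a nonunitary coisometry satisfying~\eqref{eq:cocycle}.
\end{proof}

We end by showing that the equality $PN=G$ is essential in Theorem~\ref{thm:A}. If $P\cap N=\{e\}$ and $PN$ is only open and of full measure, then $\pi^P$ and $\pi^N$ still act on $L^2(P)$ and $L^2(N)$, and $k$ is defined almost everywhere. It represents an invariant continuous kernel on the open orbit in $X\times Y$, and invariance determines such a kernel up to a scalar.

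\begin{example}\label{ex:open}
Let $B\subset\mathrm{SL}_2(\R)$ be the group of upper triangular matrices, let $\omega$ be the standard symplectic form on $\R^2$, and put $G:=\R^2\rtimes B$. Let $E$ be the group generated by the scalars and the following operators on $L^2(\R^2)$:
$$
(\tau_v\xi)(u):=e^{\pi i\omega(v,u)}\xi(u-v)\quad(v\in\R^2),\qquad(b\xi)(u):=\xi(b^{-1}u)\quad(b\in B).
$$
Take $P:=B$ and $N:=\tau_{v_0}B\tau_{v_0}^{-1}$, where $v_0=(0,1)$. The group $B$ acts simply transitively on $\R\times\R^\times$. Hence $P\cap N=\{e\}$, and $PN$ is open and of full measure in $G$. The defining representation of $E$ is induced from $\T P$, so it is equivalent to both $\pi^N$ and $\pi^P$.

The symplectic Fourier transform
$$
(T\xi)(u):=\frac12\int_{\R^2}e^{\pi i\omega(u',u)}\xi(u')\,du'
$$
is a unitary operator, and substitution shows that it commutes with all $\tau_v$ and all $b\in B$. Its kernel is continuous and invariant. So after the identification of $L^2(P)$ and $L^2(N)$ with $L^2(\R^2)$, the kernel $k$ becomes a nonzero multiple of $e^{\pi i\omega(u',u)}$. The phase is therefore Hadamard. But $T$ is not scalar, so $\pi^P$ and $\pi^N$ are reducible.\ee
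\end{example}

\end{document}
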